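\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\reals{{\mathbb R}}
\def\prob{{\mathbb P}}
\def\expect{{\mathbb E}}
\def\one{{\mathbf 1}}
\def\bx{{\mathbf x}}
\def\bs{{\mathbf s}}
\def\eps{\varepsilon}
\def\symdif{\,\Delta\,}
\def\scripte{{\mathcal E}}
\def\scriptg{{\mathcal G}}
\def\scriptp{{\mathcal P}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title[Dimension-free stability for Gowers norms]
{Dimension-free stability \\ for the Gowers norms of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellipsoids have the largest $U_k$ norm among subsets of $\reals^d$ of given measure.
We prove that the relative deficit of a set controls the square of its distance to
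the ellipsoids, with a constant independent of $d$. On the real line we also find
the optimal order of dependence on $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$ and $d\ge1$. All sets are Lebesgue measurable. The Gowers norm of
a set $E\subset\reals^d$ with $0<|E|<\infty$ is given by
\[
\norm{E}_{U_k}^{2^k}=\int_{(\reals^d)^{k+1}}\prod_{\omega\in\{0,1\}^k}
\one_E(x+\omega_1h_1+\dots+\omega_kh_k)\,dx\,dh .
\]
Write $E^\star$ for the ball about the origin with $|E^\star|=|E|$, and put
\[
R_k(E)=\frac{\norm{E}_{U_k}^{2^k}}{\norm{E^\star}_{U_k}^{2^k}},
\qquad
\alpha(E)=\inf_{\scripte}\frac{|E\symdif\scripte|}{|E|},
\]
where $\scripte$ ranges over ellipsoids of measure $|E|$. Both quantities are affine
invariant. One has $\alpha(E)\le2$, and $R_k(E)\le1$ by the rearrangement inequality of
Brascamp, Lieb, and Luttinger \cite{BLL}.

The main theorem of Christ \cite{Cgowers} states that, for fixed $k$ and $d$,
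$\alpha(E)\to0$ as $R_k(E)\to1$. This was later sharpened to
\begin{equation}\label{eq:old}
R_k(E)\le1-c_{k,d}\,\alpha(E)^2 .
\end{equation}
For $d=1$ or $k=2$, \eqref{eq:old} follows by combining the argument of \cite{Cgowers} with
Christ's sharpened Riesz--Sobolev inequality \cite{CRS}. For $d\ge2$ it is a case of
a theorem of Christ and O'Neill \cite{CO}.\footnote{The chain of inequalities in
Lemma~3.1 of \cite{Cgowers} ends with an equality that holds only if $d=1$ or $k=2$.
In the other cases it would require the lenses $E^\star\cap(E^\star+s)$ to maximize the
$U_{k-1}$ norm. That chain is not used here.}
These works give no lower bound for $c_{k,d}$ as $d$ or $k$ grows.

Our main result removes the dependence on the dimension.

\begin{theorem}\label{thm:main}
For each $k\ge2$ there exists $c_k>0$ such that for every $d\ge1$ and every
$E\subset\reals^d$ with $0<|E|<\infty$,
\[ R_k(E)\le1-c_k\,\alpha(E)^2. \]
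\end{theorem}

Thus if $\norm{E}_{U_k}\ge(1-\delta)\norm{E^\star}_{U_k}$, some ellipsoid satisfies
$|E\symdif\scripte|\le C_k\delta^{1/2}|E|$, whatever the dimension.
The second result concerns the dependence on $k$.

\begin{theorem}\label{thm:k}
{\rm(i)} For $E\subset\reals$ with $0<|E|<\infty$, the quantity $R_k(E)^{1/(k+1)}$ is
nonincreasing in $k$. There is an absolute constant $c>0$ such that for all such $E$
and all $k\ge2$,
\begin{equation}\label{eq:conj}
R_k(E)\le\exp\big(-c(k+1)\alpha(E)^2\big).
\end{equation}
{\rm(ii)} For each $k\ge2$ there exist $d_k<\infty$ and $\alpha_k>0$ such that if $d\ge d_k$,
$E\subset\reals^d$, and $\alpha(E)\le\alpha_k$, then
\[ R_k(E)\le1-\tfrac1{80}(k+1)\alpha(E)^2. \]
\end{theorem}

The next statement shows that the exponent $2$ in Theorem~\ref{thm:main} is optimal
and that the constant cannot be made to grow with $d$.
It also shows that the factor $k+1$ in \eqref{eq:conj} has the best possible order.

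\begin{proposition}\label{prop:sharp}
Let $k\ge2$ and $d\ge1$.

{\rm(i)} For $0<t\le t_k$ there is $E\subset\reals^d$ with $\alpha(E)\ge t$ and
$R_k(E)\ge1-C_kt^2$. Here $t_k,C_k$ are positive and depend only on $k$.

{\rm(ii)} There is $E\subset\reals^d$ with $\alpha(E)\ge\frac12$ and $R_k(E)\ge2^{-k}$.
\end{proposition}

We expect \eqref{eq:conj} to hold with an absolute constant for all $k$, $d$, and $E$.
We have not proved this. Theorem~\ref{thm:main} gives it for bounded $k$, and
Theorem~\ref{thm:k} gives it in two further regimes, but we offer no lower bound for $c_k$
as $k\to\infty$.

For functions, the sharp inequality between $U_k$ and Lebesgue norms is due to
Eisner and Tao \cite{ET}, and its near-maximizers are studied in \cite{Neuman,KR}.
There the maximizers are Gaussians, and balls do not attain equality.

The outline of our proof is that of \cite{CRS,CO}, and goes back to Bianchi and Egnell \cite{BE}.
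A flow reduces matters to sets near a ball, the functional is expanded to second order,
and the resulting quadratic form is diagonalized by spherical harmonics.
The idea of cutting a perturbation into pieces in order to control the dependence on dimension
is taken from the work of Dolbeault, Esteban, Figalli, Frank, and Loss \cite{DEFFL}
on the Sobolev inequality.

Two difficulties are specific to high dimensions. The spectral gap must not close as
$d\to\infty$; we obtain an explicit gap from the Gowers--Cauchy--Schwarz inequality.
Also, the interaction of two small sets $F,F'$ is $O(|F||F'|)$ only with a
constant that is unbounded in $d$. We show instead that, after the part of each set lying deep
inside the ball is damped, this interaction is $o(|F|+|F'|)$ uniformly in $d$.

\S\ref{sec:prelim} sets up the kernels, and \S\ref{sec:expand} gives the expansion.
\S\ref{sec:gram} collects two facts about random parallelepipeds in a ball.
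The spectral gap is proved in \S\ref{sec:gap} and the estimates for small sets in
\S\ref{sec:small}. These are assembled in \S\ref{sec:near}. The one-dimensional
theorem and the examples are in \S\ref{sec:line}.

\section{Preliminaries}\label{sec:prelim}

Fix $k\ge2$. Constants $C,c$, and those implicit in $O(\cdot)$, depend only on $k$.
Constants $C_L$ may also depend on a parameter $L\ge2$. None depends on $d$ unless
we say so. Set
\[
m=k+1,\qquad N=2^k,\qquad p=m/N\le\tfrac34,
\]
and
\[ V=\{m^{-1/2}(1,\epsilon):\epsilon\in\{\pm1\}^k\}\subset\reals^m . \]
The elements of $V$ are unit vectors, and $p\sum_{v\in V}vv^T$ is the identity matrix.
Distinct elements satisfy $|v\cdot w|\le1-2/m$, and any three of them are linearly independent.
A hyperplane through the origin contains at most half of $V$. Changes of sign of the
last $k$ coordinates act transitively on $V$.

For $x\in\reals^d$ put $\tau=\tau(x)=|x|^d$ and $\theta=x/|x|$. Let $\sigma$ be the uniform
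probability measure on $S^{d-1}$ and let $d\lambda=d\tau\,d\sigma(\theta)$. Then $\lambda$ is a multiple of
Lebesgue measure, and the ball $B_s=\{\tau\le s\}$ has $\lambda(B_s)=s$. Write $B=B_1$. Define
\[
\Lambda(f_v:v\in V)=\int_{\reals^{d\times m}}\prod_{v\in V}f_v(Av)\,dA,
\]
where $dA$ is Lebesgue measure on $d\times m$ matrices, normalized so that
$\Lambda(\one_B,\dots,\one_B)=1$. A linear change of variables gives
$\Lambda(\one_E,\dots,\one_E)=\lambda(E)^mR_k(E)$. The Gowers--Cauchy--Schwarz inequality
\cite{TV} and the bound $R_k\le1$ therefore yield
\begin{equation}\label{eq:GCS}
\Lambda(\one_{E_v}:v\in V)\le\prod_{v\in V}\lambda(E_v)^p .
\end{equation}

Let $I\subset V$ have one, two, or three elements. For $\bx=(x_v)_{v\in I}$ we have
$dA=dA_\bx\prod_{v\in I}d\lambda(x_v)$, where the measures $dA_\bx$ on the fibers
$\{A:Av=x_v\ \forall v\in I\}$ are translates of one Haar measure.
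For $\bs=(s_z)_{z\in V}$ define
\[
M_I(\bx;\bs)=\int\prod_{z\notin I}\one_{B_{s_z}}(Az)\,dA_\bx .
\]
We write $M_I(\bx;s)$ if $s_z=s$ for all $z\notin I$. This kernel is unchanged when one
orthogonal transformation is applied to all the $x_v$. Let $\overline M_I(\bs)$ be its average
as the $x_v$ range independently over the spheres $\{\tau=s_v\}$.

\begin{lemma}\label{lem:kernel}
Suppose that $s_z\ge1/L$ for all $z\notin I$.

{\rm(a)} If $|x_v-x_v'|\le\eta/d$ for all $v\in I$, then
$M_I(\bx;\bs)\le M_I(\bx';e^{C_L\eta}\bs)$.

{\rm(b)} If $s_v\le L^d$ for all $v\in I$, then
$\overline M_I(\bs)\le C_L\prod_{z\in V}s_z^p\prod_{v\in I}s_v^{-1}$.

{\rm(c)} If $I'\subset V$ is a basis of $\reals^m$, then $dA=Z\prod_{z\in I'}d\lambda(Az)$ with $Z\le C^d$.
In particular $M_I(\bx;L)\le C_L^d$.
\end{lemma}

\begin{proof}
By linear independence there is a matrix $A_0$ with $A_0v=x'_v-x_v$ for $v\in I$ and
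$|A_0z|\le C\eta/d$ for all $z\in V$. Translation by $A_0$ carries the fiber over $\bx$ to the fiber over $\bx'$.
Since $(s_z^{1/d}+C\eta/d)^d\le s_ze^{CL\eta}$, this proves (a).

For (b), move each $x_v$ along its ray from $\tau=s_v$ to any $\tau\in[s_v,2s_v]$.
The displacement is at most $L/d$. Apply (a) and integrate over the new positions.
This bounds $\overline M_I(\bs)\prod_{v\in I}s_v$ by $\Lambda(\one_{B_{C_Ls_z}}:z\in V)$. Now use \eqref{eq:GCS}.

For (c), there is $c>0$ such that $|Az|\le c$ for all $z\in I'$ implies $Az\in B$ for all $z\in V$.
Hence $Zc^{md}\le1$. Completing $I$ to a basis gives the last assertion.
\end{proof}

We will use (a) mostly through the following observation. Two points on the same ray,
with $\tau,\tau'\in[\frac12,2]$, are at distance at most $2|\tau-\tau'|/d$.

The kernel $M_{\{v\}}(x;s)$ is radial and does not depend on $v$. Denote it by $K(\tau;s)$, and
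put $K(\tau)=K(\tau;1)$. It measures parallel slices of a balanced convex set, so it
is nonincreasing in $\tau$ by the Brunn--Minkowski inequality. Dilation gives
\begin{equation}\label{eq:dilate}
K(\tau)=\tau^{m-1}K(1;1/\tau).
\end{equation}

Let $\Pi_n$ be the projection of $L^2(\sigma)$ onto the spherical harmonics of degree $n$.
For $d=1$ only $n=0,1$ occur. For $\theta,\theta'\in S^{d-1}$ write
$M_{vw}(\theta,\theta')=M_{\{v,w\}}(\theta,\theta';1)$. The operator with kernel
$\sum_{w\ne v}M_{vw}$ is independent of $v$ and commutes with $O(d)$. Let $\mu_n$ be its
eigenvalue in degree $n$. By Lemma~\ref{lem:kernel}(b), $|\mu_n|\le\mu_0\le C$.

Two standard facts about spherical harmonics will be needed. First,
\begin{equation}\label{eq:hyper}
\norm{\Pi_nf}_2\le3^{n/2}\norm{f}_{4/3}.
\end{equation}
Indeed, a polynomial $Y$ of degree $n$ satisfies $\norm{Y}_4\le3^{n/2}\norm{Y}_2$ for
Gaussian measure \cite[Chapter 5]{Janson}. If $Y$ is homogeneous, the same bound follows for $\sigma$,
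because the $L^4$ norm of $|x|^n$ is at least its $L^2$ norm. Duality gives \eqref{eq:hyper}.

Second, let $d\ge3$ and define $T_t$ by
$\langle T_tf,f'\rangle=\expect f(\theta)f'(\theta')$, where $(\theta,\theta')$ is a uniformly
distributed pair with $\theta\cdot\theta'=t$. Its eigenvalue in degree $n$ is \cite{Muller}
\begin{equation}\label{eq:laplace}
P_n(t)=\expect\big(t+i\xi\sqrt{1-t^2}\big)^n,
\end{equation}
where $\xi$ is one coordinate of a uniformly distributed point of $S^{d-2}$.

\section{Expansion about the ball}\label{sec:expand}

Define $\kappa=\mu_0-(m-1)p$.

\begin{lemma}\label{lem:expand}
There is $\eta_0=\eta_0(k)\in(0,\frac12)$ with the following properties. Let $0<\eta\le\eta_0$.
Let the functions $g_v$ satisfy $|g_v|\le1$ and vanish where $|\tau-1|>\eta$. Put
$u_v(\theta)=\int g_v\,d\tau$ and $U_v(\theta)=\int|g_v|\,d\tau$. Then
\begin{multline}\label{eq:expand}
\Lambda(\one_B+g_v:v\in V)=1+\sum_v\int g_vK\,d\lambda\\
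+\frac12\sum_{v\ne w}\iint M_{vw}(\theta,\theta')u_v(\theta)u_w(\theta')\,d\sigma\,d\sigma
+O\Big(\eta\sum_v\norm{U_v}_2^2\Big).
\end{multline}
Moreover,
\begin{equation}\label{eq:K}
K(\tau)=p-\kappa(\tau-1)+O((\tau-1)^2)\qquad\text{for }|\tau-1|\le\eta_0 .
\end{equation}
\end{lemma}

If all $u_v$ equal $u$, the quadratic term in \eqref{eq:expand} is
$\frac N2\sum_n\mu_n\norm{\Pi_nu}_2^2$.

\begin{proof}
Expand $\Lambda$ multilinearly. Consider a term containing $g_v,g_w,g_z$ for three distinct vertices,
and let $I=\{v,w,z\}$. Bound its other factors by $\one_{B_2}$. By Lemma~\ref{lem:kernel}(a),
its absolute value is at most
\[ \iiint U_v(\theta)U_w(\theta')U_z(\theta'')\,M_I(\theta,\theta',\theta'';C)\,d\sigma\,d\sigma\,d\sigma. \]
The measure $M_I\,d\sigma\,d\sigma\,d\sigma$ is $O(d)$-invariant, and has mass $O(1)$ by
Lemma~\ref{lem:kernel}(b). Since $U_z\le2\eta$, the Cauchy--Schwarz inequality bounds
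the term by $C\eta\norm{U_v}_2\norm{U_w}_2$.

Next let $x,x'$ have directions $\theta,\theta'$ and satisfy $|\tau(x)-1|,|\tau(x')-1|\le\eta$.
By Lemma~\ref{lem:kernel}(a),
\[
|M_{\{v,w\}}(x,x';1)-M_{vw}(\theta,\theta')|\le D(\theta,\theta'),
\]
where
\[ D(\theta,\theta')=M_{\{v,w\}}(\theta,\theta';e^{C\eta})-M_{\{v,w\}}(\theta,\theta';e^{-C\eta}). \]
A matrix counted by $D$ has a third vertex $z$ with $e^{-C\eta}<\tau(Az)\le e^{C\eta}$.
Lemma~\ref{lem:kernel}(b), applied to $\{v,w,z\}$, therefore gives
\begin{equation}\label{eq:D}
\iint D\,d\sigma\,d\sigma\le C\eta .
\end{equation}
Since $D$ is $O(d)$-invariant, replacing the kernel of the term containing only
$g_v,g_w$ by $M_{vw}$ costs at most $C\eta\norm{U_v}_2\norm{U_w}_2$. This proves \eqref{eq:expand}.

For $s$ near $1$, expand $K(1;s)$ by writing $\one_{B_s}=\one_B+(\one_{B_s}-\one_B)$ at each
of the other vertices, and average over the direction of the fixed vertex.
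By \eqref{eq:D}, the linear terms sum to $\mu_0(s-1)+O((s-1)^2)$.
The higher terms are $O((s-1)^2)$ by Lemma~\ref{lem:kernel}(b) with $|I|=3$.
Now \eqref{eq:dilate} gives
\[ K(\tau)=K(1)-\big(\mu_0-(m-1)K(1)\big)(\tau-1)+O((\tau-1)^2). \]
Finally take all $g_v=\one_{B_{1+t}}-\one_B$ in \eqref{eq:expand}.
Then $(1+t)^m=1+NK(1)t+O(t^2)$, so $K(1)=p$.
\end{proof}

Identify $V$ with the group $\{\pm1\}^k$, with identity element $e$. Put
$j(w)=\iint M_{ew}\,d\sigma\,d\sigma$ for $w\ne e$, and $j(e)=0$.

\begin{lemma}\label{lem:char}
If $\phi:V\to\reals$ is a convex combination of characters, then
\[ \sum_{w}j(w)\phi(w)\le\kappa-p+mp\avg_V\phi . \]
In particular $\kappa\ge p/4$.
\end{lemma}

\begin{proof}
It suffices to treat a character $\chi$. For the trivial character, both sides equal $\mu_0$.
For any other, apply Lemma~\ref{lem:expand} to the balls $B_{1+t\chi(v)}$. Together with
\eqref{eq:GCS} it gives
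\[
1-\frac N2\Big(\kappa-\sum_wj(w)\chi(w)\Big)t^2+O(|t|^3)\le(1-t^2)^{Np/2}.
\]
Letting $t\to0$ yields $\sum j\chi\le\kappa-p$, as required.
The average of all characters is $\one_{\{e\}}$. For this $\phi$ the inequality reads
$\kappa\ge p(1-p)$.
\end{proof}

\section{Digression on Gram matrices}\label{sec:gram}

Let $\prob$ be the restriction of $dA$ to $\{A:Az\in B\ \forall z\in V\}$. It is a probability measure,
under which $\tau(Av)$ has density $K$ on $[0,1]$.
For $d\ge m$ the Gram matrix $G=A^TA$ has density proportional to
$(\det G)^{(d-m-1)/2}$ on the convex set
\[ \{G\ge0:\ z^TGz\le1\ \forall z\in V\}; \]
see \cite[Chapter 2]{Muirhead}. On this set $\tr G=p\sum_z z^TGz\le m$.
So the set is compact, and $\det G$ attains its maximum only at the identity.
The set has nonempty interior and does not depend on $d$. Consequently
\begin{equation}\label{eq:conc}
G\to\mathrm{Id}\quad\text{in probability as }d\to\infty .
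\end{equation}

\begin{lemma}\label{lem:deep}
For each $\eps>0$ there exist $\tau_0>0$ and $d_0$, depending only on $k,\eps$, such that
$K(\tau_0)\ge2/\eps$ for all $d\ge d_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:GCS}, $\prob(\tau(Az)\le s)\le s^p$. Choose $b=b(k)$ with $Ne^{-bp/2}\le\frac14$.
By \eqref{eq:conc} there are $\delta_d\to0$ such that, for large $d$, the set
\[
\scriptg=\{G:\ \norm{G-\mathrm{Id}}\le\delta_d,\ \ 1-b/d\le z^TGz\le1\ \forall z\in V\}
\]
has probability at least $\frac12$.

Fix distinct $v,w\in V$ with $v\cdot w\ne0$. Let $\zeta$ be the multiple of $w-(v\cdot w)v$ for which
$S=v\zeta^T+\zeta v^T$ satisfies $w^TSw=2b$. Then $\tr S=v^TSv=0$.
For $z\in V$, the number $|z\cdot v|$ is either $0$ or at least $1/m$. Hence
$|z^TSz|\le C_1(z\cdot v)^2$ with $C_1=C_1(k)$.

Fix a large number $\ell$, and for integers $0\le i\le\ell/C_1$ put
\[ \scriptg_i=\scriptg+d^{-1}(iS-\ell vv^T). \]
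These translations do not increase any $z^TGz$. So for large $d$ each $\scriptg_i$ lies in the
support of $G$. The $\scriptg_i$ are disjoint, since $w^TGw$ lies in disjoint intervals on them.
As $d\to\infty$, each translation multiplies the density of $G$ by $e^{-\ell/2}+o(1)$, uniformly
on $\scriptg$. Thus for large $d$,
\[ \prob\Big(\bigcup_i\scriptg_i\Big)\ge\frac{\ell}{3C_1}e^{-\ell/2}. \]
On this union $1-(\ell+b)/d\le|Av|^2\le1-\ell/d$, so for large $d$ we have
$e^{-\ell-b}\le\tau(Av)\le e^{-\ell/2}$. Since $K$ is nonincreasing, it follows that
$K(e^{-\ell-b})\ge\ell/(3C_1)$. Take $\ell=6C_1/\eps$.
\end{proof}

\section{The spectral gap}\label{sec:gap}

\begin{proposition}\label{prop:gap}
There is $\gamma=\gamma(k)\in(0,p/5]$ such that $\mu_n\le\kappa-\gamma$ for all $d\ge2$ and $n\ge3$.
For all $d$ larger than some $d_k$ one may take $\gamma=p/5$.
\end{proposition}

\begin{proof}
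\emph{Large dimensions.}
Let $\pi_w$ be the distribution of $\theta\cdot\theta'$ under $M_{ew}\,d\sigma\,d\sigma$. It has mass $j(w)\le C$, and
$\mu_n=\sum_{w\ne e}\int P_n\,d\pi_w$. Radial displacements do not change angles, so the proof of
Lemma~\ref{lem:kernel}(b), followed by a dilation, gives
\[ \pi_w(\Gamma)\le C\,\prob\Big(\frac{Ae\cdot Aw}{|Ae||Aw|}\in\Gamma\Big) \]
for Borel sets $\Gamma$. By \eqref{eq:conc}, the mass of $\pi_w$ outside any neighborhood of
$q(w)=e\cdot w$ tends to $0$ as $d\to\infty$.
In \eqref{eq:laplace}, $\xi\to0$ in probability.
Since $|q(w)|<1$, we have $\sup_n|y^n-q(w)^n|\to0$ as the complex number $y$ tends to $q(w)$. Hence
\[ \sup_n\Big|\mu_n-\sum_wj(w)q(w)^n\Big|\to0\qquad\text{as }d\to\infty. \]

The function $q=(1+\epsilon_1+\dots+\epsilon_k)/m$ is a convex combination of characters,
and so are its powers. Let $X$ be the mean of $m$ independent random signs. By symmetry,
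$\avg q^n$ equals $\expect X^n$ for even $n$ and $\expect X^{n+1}$ for odd $n$. So for $n\ge3$,
\[ m\avg q^n\le m\,\expect X^4=\frac{3m-2}{m^2}\le\frac79 . \]
Lemma~\ref{lem:char} gives $\sum jq^n\le\kappa-\frac29p$. As $\frac29>\frac15$, the second
assertion follows.

\emph{A fixed dimension.}
Now fix $d\ge2$. In the rest of this proof constants may depend on $d$ and $n$.
The kernels $M_{vw}$ are bounded, so $\mu_n\to0$ as $n\to\infty$. Since $\kappa>0$,
it remains to show that $\mu_n<\kappa$ for each $n\ge3$.
As in \cite{CRS,CO}, we do this by reducing to a problem about intervals.

Write $x=(y,x_d)$ with $y\in\reals^{d-1}$. On the sphere, the harmonic
$Y_n=\operatorname{Im}(x_1+ix_d)^n$ equals $x_d\,\phi(y)$ for a polynomial $\phi$.
This polynomial is not affine, because $Y_n$ is orthogonal to all polynomials of degree at most $2$.
Let $E_t$ be the image of $B$ under the shear $(y,x_d)\mapsto(y,x_d+t\phi(y))$. For small $t$,
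$E_t=\{\tau\le1+u_t(\theta)\}$, where $u_t=t\,d\,Y_n+O(t^2)$ uniformly and $\int u_t\,d\sigma=0$.
By Lemma~\ref{lem:expand},
\begin{equation}\label{eq:shear}
1-R_k(E_t)=\tfrac N2(\kappa-\mu_n)\,d^2\norm{Y_n}_2^2\,t^2+O(|t|^3).
\end{equation}

Split $A$ into its last row $a$ and the remaining matrix $A'$. Then $R_k(E_t)$ is a constant multiple of
$\int|P_t(A')|\,dA'$, taken over those $A'$ with all $|A'v|\le1$, where
\[
P_t(A')=\big\{a\in\reals^m:\ |a\cdot v-t\phi(A'v)|\le(1-|A'v|^2)^{1/2}\ \ \forall v\in V\big\}.
\]
We have $P_{-t}=-P_t$ and $P_0\supset\frac12(P_t+P_{-t})$.
The Brunn--Minkowski inequality gives $|P_t|\le|P_0|$ for every $A'$.

Suppose $A'$ is near $0$. Then each of the $2N$ linear constraints defines a facet of $P_0$.
This holds at $A'=0$, because $a=\pm v$ satisfies all the other constraints strictly, and it persists nearby.
Also, for almost every $A'$ the vector $(\phi(A'v))_{v\in V}$ is not of the form $(b\cdot v)_{v\in V}$.
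Indeed, its alternating sum over a two-dimensional face of the cube is a nonzero polynomial in $A'$,
since $\phi$ is not affine.

Fix $A'$ with both properties. Let $b=b(t)$ minimize $|P_t\symdif(P_{-t}+b)|$. Then $b\to0$ as $t\to0$.
The facets of these two polytopes normal to $v$ are displaced from each other by
$|2t\phi(A'v)-b\cdot v|$. Thus for small $t$,
\[ |P_t\symdif(P_{-t}+b)|\ge c\max_v|2t\phi(A'v)-b\cdot v|\ge c'|t|, \]
with $c,c'>0$ depending on $A'$.
A theorem of Figalli, Maggi, and Pratelli \cite{FMP} states that convex bodies
$P,P'\subset\reals^m$ of equal volume satisfy
\[
\big|\tfrac12(P+P')\big|\ge|P|+c(m)\,|P|^{-1}\inf_b|P\symdif(P'+b)|^2 .
\]
So $\liminf_{t\to0}t^{-2}(|P_0|-|P_t|)>0$ for a set of $A'$ of positive measure.
Fatou's lemma and \eqref{eq:shear} give $\mu_n<\kappa$.
\end{proof}

\section{Interactions of small sets}\label{sec:small}

The first lemma is a simple form of small set expansion on the sphere.
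Estimates of this kind, based on hypercontractivity, appear in \cite{KlR}.

\begin{lemma}\label{lem:sphere}
For $\eps,\delta>0$ there is $\rho_0>0$ such that
\[ \langle T_t\one_\Sigma,\one_{\Sigma'}\rangle\le\eps\big(\sigma(\Sigma)+\sigma(\Sigma')\big) \]
whenever $d\ge3$, $|t|\le1-\delta$, and $\sigma(\Sigma),\sigma(\Sigma')\le\rho_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:laplace}, $|P_n(t)|\le\expect(1-\delta(1-\xi^2))^{n/2}$. The variable $\xi^2$ is
stochastically largest when $d=3$. So there is $n_0=n_0(\eps,\delta)$ with $|P_n(t)|\le\eps$ for $n>n_0$.
With $\rho=\sigma(\Sigma)$ and $\rho'=\sigma(\Sigma')$, \eqref{eq:hyper} bounds the inner product by
$3^{n_0+1}(\rho\rho')^{3/4}+\eps(\rho\rho')^{1/2}$. This suffices for small $\rho_0$.
\end{proof}

If $J\subset V$ and $p|J|\le1$, then $|J|<N/2$, so $V\setminus J$ spans $\reals^m$. For such $J$,
\begin{equation}\label{eq:span}
Az\in B_L\ \ \forall z\notin J\quad\Longrightarrow\quad|Az|\le C_L\ \ \forall z\in V.
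\end{equation}

\begin{lemma}\label{lem:shell}
For $L\ge2$ and $\eps>0$ there is $\beta_0=\beta_0(k,L,\eps)>0$ with the following property.
Let $v,w$ be distinct elements of $J\subset V$. Let $s\ge1$, and assume that $s=1$ or $p|J|\le1$. Put
\[ \Omega=\{A:\ Az\in B_{Ls}\ \forall z\in J,\ \ Az\in B_L\ \forall z\notin J\}. \]
If $F,F'\subset\{s/L\le\tau\le Ls\}$ and $\lambda(F),\lambda(F')\le\beta_0$, then
\[ \int_\Omega\one_F(Av)\one_{F'}(Aw)\,dA\le\eps\big(\lambda(F)+\lambda(F')\big). \]
\end{lemma}

\begin{proof}
On $\Omega$ all $|Az|$ are at most $C_L$, by \eqref{eq:span} if $s>1$. So we may assume
that $s\le C_L^d$. If $d\le2$, Lemma~\ref{lem:kernel}(c) bounds the integral by
$C_L\lambda(F)\lambda(F')$, which suffices. Let $d\ge3$, and let $t$ be the cosine of the angle
between $Av$ and $Aw$.

The set of $\theta'$ with $|\theta\cdot\theta'|>1-\delta$ has $\sigma$-measure at most $(2\delta)^{(d-1)/2}$.
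Complete $\{v,w\}$ to a basis and use Lemma~\ref{lem:kernel}(c).
The region $|t|>1-\delta$ then contributes at most $C_L^d(2\delta)^{(d-1)/2}\lambda(F)$.
For a suitable $\delta=\delta(k,L,\eps)$ this is at most $\eps\lambda(F)$ for every $d\ge3$.

Let $F_\tau,F'_{\tau'}\subset S^{d-1}$ be the spherical sections of $F,F'$, and let
$\rho(\tau),\rho'(\tau')$ be their measures. By $O(d)$-invariance, the rest of the integral is
\[ \int_{|t|\le1-\delta}\langle T_t\one_{F_\tau},\one_{F'_{\tau'}}\rangle\,d\nu(\tau,\tau',t), \]
where $\nu$ is the distribution of $(\tau(Av),\tau(Aw),t)$ under $\one_\Omega\,dA$,
restricted to $\tau,\tau'\in[s/L,Ls]$. By Lemma~\ref{lem:kernel}(b), the $(\tau,\tau')$ marginal of $\nu$
has density at most $C_Ls^{p|J|-2}\le C_L/s$. Hence the marginals in $\tau$ and in $\tau'$
have densities at most $C_L$.

Take $\rho_0$ from Lemma~\ref{lem:sphere}. The region where $\rho,\rho'\le\rho_0$ contributes
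at most $C_L\eps(\lambda(F)+\lambda(F'))$. The set $\{\tau':\rho'(\tau')>\rho_0\}$ has length
at most $\beta_0/\rho_0$, and the integrand is always at most $\rho(\tau)$. So the region $\rho'>\rho_0$ contributes
at most $C_L(\beta_0/\rho_0)\lambda(F)$. The region $\rho>\rho_0$ is treated symmetrically.
Choose $\beta_0=\eps\rho_0$, and rename $\eps$.
\end{proof}

\begin{lemma}\label{lem:outer}
For $\eps>0$ there is $\beta_0=\beta_0(k,\eps)>0$ such that if $|J|\ge2$, $F\subset\{\tau\ge1\}$,
and $\lambda(F)\le\beta_0$, then
\[ \int\prod_{z\in J}\one_F(Az)\prod_{z\notin J}\one_{B_2}(Az)\,dA\le\eps\lambda(F). \]
\end{lemma}

\begin{proof}
If $p|J|>1$, use \eqref{eq:GCS}. Suppose $p|J|\le1$. It suffices to treat the region where a
given $v\in J$ has the largest value $\tau=\tau(Av)$ among the vertices in $J$.
By \eqref{eq:span}, $\tau\le C^d$. Pick $w\in J\setminus\{v\}$ and a large $L$.

Consider first the part where $\tau(Aw)\le\tau/L$. It is empty unless $\tau/L\ge1$.
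Apply Lemma~\ref{lem:kernel}(b) with $I=\{v\}$, $s_w=\tau/L$, $s_z=\tau$ for the other $z\in J$, and
$s_z=2$ for $z\notin J$. This part contributes at most
\[ \int_FCL^{-p}\tau^{p|J|-1}\,d\lambda\le CL^{-p}\lambda(F), \]
with $C$ independent of $L$. Fix $L$ so that $CL^{-p}$ is small.

Divide the remaining part according to $s\le\tau<2s$, for $s=1,2,4,\dots$.
To each piece apply Lemma~\ref{lem:shell}, with both sets equal to $F\cap\{s/L\le\tau\le Ls\}$.
These sets overlap at most $C_L$ times, so we may sum the resulting bounds.
\end{proof}

Near the center of the ball $K$ is not bounded uniformly in $d$. We compensate with the weight
\[ \vartheta=\min(1,2/K), \]
which equals $1$ for $\tau\ge1$. We claim that
\begin{equation}\label{eq:row}
\vartheta(\tau)K(\tau;L)\le C_L\min(1,\tau^{p-1}).
\end{equation}
For $\tau\ge1$, monotonicity and \eqref{eq:GCS} give $\tau K(\tau;L)\le L^m\tau^p$.

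For $\tau(x)\le1$, put $q_0=1-2/m$. The matrix $A_0=xv^T$ lies in the fiber $\{Av=x\}$ and satisfies
$|A_0z|\le q_0$ for $z\ne v$. The homothety with center $A_0$ and ratio
$r=(1-q_0)/(L^{1/d}-q_0)$ maps the set measured by $K(\tau;L)$ into the set measured by $K(\tau)$.
Since $d(L^{1/d}-1)\le L$, we get $K(\tau;L)\le r^{-(m-1)d}K(\tau)\le C_LK(\tau)$.
This proves \eqref{eq:row}.

For nonnegative $\varphi,\varphi'$ define
\[
\scriptp_L(\varphi,\varphi')=\max_{v\ne w}\iint\varphi(x)\varphi'(x')M_{\{v,w\}}(x,x';L)\,d\lambda\,d\lambda .
\]

\begin{lemma}\label{lem:pair}
For $L\ge2$ and $\eps>0$ there is $\beta_0=\beta_0(k,L,\eps)>0$ such that if $F\subset\reals^d$,
$F'\subset B_L$, and $\lambda(F),\lambda(F')\le\beta_0$, then
\[ \scriptp_L(\vartheta\one_F,\vartheta\one_{F'})\le\eps\big(\lambda(F)+\lambda(F')\big). \]
\end{lemma}

\begin{proof}
Take $\tau_0,d_0$ from Lemma~\ref{lem:deep}. If $d<d_0$, Lemma~\ref{lem:kernel}(c) gives the bound
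$C_L^{d_0}\lambda(F)\lambda(F')$, which suffices.

Let $d\ge d_0$, and choose $L'\ge\max(L,1/\tau_0)$ with $(L')^{p-1}\le\eps$.
By \eqref{eq:row}, $F\setminus B_{L'}$ contributes at most $C_L\eps\lambda(F)$.
On $B_{1/L'}$ we have $\vartheta\le\eps\one_{B_L}$. So by \eqref{eq:row} again,
$F\cap B_{1/L'}$ contributes at most $C_L\eps\lambda(F')$, and $F'\cap B_{1/L'}$ at most $C_L\eps\lambda(F)$.
What remains is covered by Lemma~\ref{lem:shell}, with $s=1$ and $L'$ in place of $L$. Rename $\eps$.
\end{proof}

\section{Near equality}\label{sec:near}

\begin{proposition}\label{prop:local}
Let $0<\gamma\le p/4$. There is $\alpha_0=\alpha_0(k,\gamma)>0$ with the following property.
Suppose that $d=1$, or that in dimension $d$ one has $\mu_n\le\kappa-\gamma$ for all $n\ge3$.
Then every $E\subset\reals^d$ with $\alpha(E)\le\alpha_0$ satisfies
\[ R_k(E)\le1-\frac{N\gamma}{16}\,\alpha(E)^2 . \]
\end{proposition}

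\begin{proof}
\emph{Normalization.}
Assume $\lambda(E)=1$, and put $f=\one_E-\one_B$. Let $\psi(\tau)$ equal $1$ on $[0,\frac12]$,
$\frac32-\tau$ on $[\frac12,\frac32]$, and $0$ beyond. Since $\int f\,d\lambda=0$,
\[
\Psi(E):=\int_B\psi\,d\lambda-\int_E\psi\,d\lambda=\int|f|\min\big(|\tau-1|,\tfrac12\big)\,d\lambda .
\]
Replace $E$ by a measure-preserving affine image that minimizes $\Psi$. A minimizer exists, because
$\int_{\Phi(E)}\psi\,d\lambda\to0$ as $\Phi$ leaves compact subsets of the group of such maps.
Then $\Psi(E)\le\alpha(E)/2$.

Differentiate along translations, and along $e^{tS}$ with $S$ symmetric and traceless.
This is justified by dominated convergence, as $\psi(\tau(x))$ is Lipschitz and is smooth off two spheres.
The contribution of $B$ vanishes by symmetry, so
\begin{equation}\label{eq:balance}
\Pi_1\int_{1/2}^{3/2}f\,\tau^{1-1/d}\,d\tau=0,\qquad
\Pi_2\int_{1/2}^{3/2}f\,\tau\,d\tau=0 .
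\end{equation}

\emph{Decomposition.}
Let $\eta\le\eta_0$ be small, to be fixed below in terms of $k,\gamma$. Put
\[ g=f\,\one_{|\tau-1|\le\eta},\qquad F=E\setminus B_{1+\eta},\qquad H=B_{1-\eta}\setminus E, \]
and
\[ Q=\int|g|\,|\tau-1|\,d\lambda,\qquad \beta=\lambda(F)+\lambda(H). \]
Then $Q+\eta\beta\le\alpha(E)/2$. Below, $o(\cdot)$ refers to the limit $\alpha(E)\to0$
with $k,\eta$ fixed, and is uniform in $d$ and $E$.

Let $u=\int g\,d\tau$ and $U=\int|g|\,d\tau$. On each ray, let $u_+$ and $u_-$ be the lengths of
$\{g=1\}\subset[1,\infty)$ and $\{g=-1\}\subset[0,1]$. Then $u=u_+-u_-$, $U=u_++u_-$, and
$\int|g||\tau-1|\,d\tau\ge\frac12(u_+^2+u_-^2)$. Hence
\begin{equation}\label{eq:Q}
\norm{u}_2^2\le2Q,\qquad\norm{U}_2^2\le4Q,\qquad
\alpha(E)^2\le(\norm{U}_1+\beta)^2\le8Q+2\beta^2 .
\end{equation}

In each integral in \eqref{eq:balance}, the contribution of $g$ differs from $u$ by at most $\eta U$.
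The contribution of $f-g$ is bounded by $2$ and has $L^1(\sigma)$ norm at most $2\beta$.
Also $|\Pi_0u|\le\beta$, because $\int f\,d\lambda=0$. By \eqref{eq:hyper},
\begin{equation}\label{eq:low}
\sum_{n\le2}\norm{\Pi_nu}_2^2\le C\eta^2Q+C\beta^{3/2}.
\end{equation}

\emph{Terms involving $F$ or $H$.}
Put $b=\one_F-\vartheta\one_H$. Then $\one_E\le\one_B+g+b$. Expand $\Lambda$ of the right-hand side,
choosing one of $\one_B$, $g$, $\one_F$, $-\vartheta\one_H$ at each vertex. We claim that
\begin{equation}\label{eq:far}
R_k(E)\le\Lambda(\one_B+g,\dots,\one_B+g)+N\int bK\,d\lambda+o(Q+\beta).
\end{equation}
The terms not displayed are of three kinds.

Those with at least two factors $\one_F$ are $o(\beta)$ by Lemma~\ref{lem:outer}.
The other terms with at least two factors from $\{\one_F,-\vartheta\one_H\}$ are bounded by
$\scriptp_2(|b|,\vartheta\one_H)$. Since $|b|=\vartheta\one_{F\cup H}$, they are $o(\beta)$ by
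Lemma~\ref{lem:pair}.

The remaining terms have one such factor and at least one factor $g$, and are bounded by
$\scriptp_2(|b|,|g|)$. Use Lemma~\ref{lem:kernel}(a) to move the second point along its ray into
$\{1\le\tau\le2\}$, keeping the first point fixed. For some $L=L(k)$ this gives
\[ \scriptp_2(|b|,|g|)\le\scriptp_L\big(|b|,U\one_{1\le\tau\le2}\big). \]
Given $\eps>0$, put $F'=\{U(\theta)>\eps,\ 1\le\tau\le2\}$. Then $\lambda(F')\le4Q/\eps^2$, and
$U\one_{1\le\tau\le2}\le\eps\one_{B_L}+\one_{F'}$ because $U\le1$.
Apply \eqref{eq:row} to the first summand, and Lemma~\ref{lem:pair} with $\eps^3$ to the second.
For sufficiently small $\alpha(E)$ we obtain
\[ \scriptp_2(|b|,|g|)\le C\eps\beta+\eps^3(\beta+4Q/\eps^2). \]
This proves \eqref{eq:far}.

\emph{Conclusion.}
Since $\int g\,d\lambda+\lambda(F)-\lambda(H)=0$,
\[
\int(g+b)K\,d\lambda=\int g\,(K-p)\,d\lambda+\int_F(K-p)\,d\lambda-\int_H\big(\min(K,2)-p\big)\,d\lambda .
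\]
By \eqref{eq:K}, the first integral is $-\kappa Q+O(\eta Q)$. Suppose $\eta$ is small in terms of $k$.
Then \eqref{eq:K}, the bound $\kappa\ge p/4$, and the monotonicity of $K$ show that the other two
terms sum to at most $-p\eta\beta/8$.

By the hypothesis on $\mu_n$, together with \eqref{eq:Q}, \eqref{eq:low}, and $\gamma\le\kappa$,
\[ \frac12\sum_n\mu_n\norm{\Pi_nu}_2^2\le(\kappa-\gamma)Q+C\eta^2Q+C\beta^{3/2}. \]
Inserting these bounds and \eqref{eq:expand} into \eqref{eq:far} gives
\[ R_k(E)\le1-N\gamma Q-\tfrac18m\eta\beta+C\eta Q+o(Q+\beta). \]
Fix $\eta$ so that $C\eta\le N\gamma/4$. For $\alpha_0$ small enough in terms of $k,\gamma$,
\[
1-R_k(E)\ge\tfrac12N\gamma Q+\tfrac1{16}m\eta\beta\ge\frac{N\gamma}{16}(8Q+2\beta^2).
\]
The last inequality of \eqref{eq:Q} completes the proof.
\end{proof}

Part (ii) of Theorem~\ref{thm:k} is the case $\gamma=p/5$ of Proposition~\ref{prop:local},
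which is available for large $d$ by Proposition~\ref{prop:gap}.

To pass from small $\alpha(E)$ to all sets we use continuous Steiner symmetrization, following \cite{CRS}.
There is a flow on subsets of $\reals$ of finite measure that deforms each set into its
symmetrization. It preserves measure, is continuous and contractive in $L^1$, and does not
decrease the one-dimensional multilinear form $\Lambda$; see \cite{BLL} and \cite[\S4]{CBLL}.
Applied on all lines in one direction, it deforms $E\subset\reals^d$ continuously into its
Steiner symmetrization. By Fubini's theorem, $R_k$ does not decrease along the way.
If $E$ is bounded, some sequence of iterated Steiner symmetrizations of $E$ converges in $L^1$ to $E^\star$
\cite{BLL}. Concatenating, as in \cite[\S3]{CRS}, we obtain an $L^1$-continuous path of sets of measure $|E|$.
It starts at $E$, comes arbitrarily close to $E^\star$, and has $R_k$ nondecreasing.

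\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma$ from Proposition~\ref{prop:gap} and $\alpha_0\le1$ from Proposition~\ref{prop:local}.
Both depend only on $k$. If $\alpha(E)\le\alpha_0$ we are done.

Suppose that $E$ is bounded and $\alpha(E)>\alpha_0$. Since $\alpha$ is continuous in $L^1$,
the path above contains a set $E'$ with $\alpha(E')=\alpha_0$. Hence
\[
R_k(E)\le R_k(E')\le1-\frac{N\gamma}{16}\alpha_0^2\le1-\frac{N\gamma\alpha_0^2}{64}\alpha(E)^2 .
\]
For unbounded $E$, apply the result to $E\cap B_s$ and let $s\to\infty$.
\end{proof}

\section{The real line, and examples}\label{sec:line}

\begin{proof}[Proof of Theorem~\ref{thm:k}{\rm(i)}]
Let $E\subset\reals$ with $|E|=1$. Call a set of points $x_0<x_1<\dots<x_k$ of $E$ \emph{good} if
\[ x_0+\sum_{i=1}^k\omega_i(x_i-x_{i-1})\in E\qquad\text{for all }\omega\in\{0,1\}^k. \]
Let $\scriptg_k\subset E^{k+1}$ be the set of tuples of distinct points that are good when arranged
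in increasing order.

In the integral defining $\norm{E}_{U_k}^{2^k}$, the substitutions $(x,h_i)\mapsto(x+h_i,-h_i)$
show that all $2^k$ sign patterns of $h$ contribute equally. Where all $h_i>0$, change variables to
$x_i=x+h_1+\dots+h_i$. This gives
\[ \norm{E}_{U_k}^{2^k}=\frac{2^k}{(k+1)!}\,|\scriptg_k| . \]
In an interval every set of points is good. Therefore $R_k(E)=|\scriptg_k|$.

Deleting one point from a good set leaves a good set. Indeed, deleting an interior point $x_i$
retains only the conditions with $\omega_i=\omega_{i+1}$. Deleting $x_0$ retains those with $\omega_1=1$,
and deleting $x_k$ those with $\omega_k=0$.
So each of the $k+1$ coordinate projections of $\scriptg_k$ lies in $\scriptg_{k-1}$.
The Loomis--Whitney inequality \cite{LW} gives $R_k(E)^k\le R_{k-1}(E)^{k+1}$, which is the asserted monotonicity.
By Theorem~\ref{thm:main} with $k=2$,
\[ R_k(E)\le R_2(E)^{(k+1)/3}\le\exp\big(-\tfrac13c_2(k+1)\alpha(E)^2\big). \qedhere \]
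\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For (i), let $t\le\eta_0$ and $E=B_{1-t}\cup(B_{1+t}\setminus B)$. In Lemma~\ref{lem:expand} we have
$u_v=0$ and $U_v=2t$, so $R_k(E)=1-N\kappa t^2+O(t^3)$, with $\kappa\le C$.
An ellipsoid containing the origin meets each ray in an initial segment. On each ray it therefore
differs from $E$ by $\tau$-length at least $t$. An ellipsoid not containing the origin
misses at least half of $E$. Thus $\alpha(E)\ge t$.

For (ii), let $E$ be the union of two disjoint balls of equal measure. Counting only the parallelepipeds
whose vertices lie in a single ball gives $R_k(E)\ge2\cdot2^{-(k+1)}$.
If $|\scripte|=|E|$ and $|E\symdif\scripte|<\frac12|E|$, then $\scripte$ contains at least half of each ball.
When the balls are sufficiently far apart, a convex set with this property has measure larger than $|E|$.
Hence $\alpha(E)\ge\frac12$.
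\end{proof}

\end{document}
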